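# $N$ identical particles under quantum confinement: Dimensional perturbation theory to all orders, uniformly in $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many-body dimensional perturbation theory gives the energy of $N$ confined particles through first order in $1/D$, by expanding about a simplex that exists only for $N\le D$. We extend this result in two ways. For a class of potentials in mean-field scaling that includes Coulomb repulsion in a harmonic trap, we prove that the ground-state energy per particle has a $1/D$ expansion to all orders, with remainder bounds independent of $N$. No relation between $N$ and $D$ is required. We also obtain the second-order coefficient in closed form, for every $N$ and general confining and pair potentials. For the quantum dot, this coefficient shows that uniformity fails if the mean-field coupling is unbounded.

## 1. Introduction

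Quantum dots and trapped Bose gases may contain many strongly correlated particles, and few analytic methods keep both the particle number and the interaction strength as free parameters. Dimensional perturbation theory (DPT) is one of them. Loeser applied it to $N$-electron atoms [1]. McKinney, Dunn, Watson and Loeser treated general confining and pair potentials [2]. Assuming a totally symmetric minimum at $D=\infty$, they expressed the first-order energy through five normal-mode frequencies.

Later work supplied the normal coordinates [3], the first correction to the wave function [4], and a scheme whose complexity at each order is independent of $N$ [5]. High orders can be computed for a few degrees of freedom [6], but a 2026 account still describes the general $N$-body theory as formulated through first order [7]. We know of neither a second-order energy for general $N$ nor an error bound uniform in $N$. Uniformity matters because applications have $N\gg D$, where the simplex cannot be realized and the internal coordinates are not independent.

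Existing rigorous methods leave this regime open. Semiclassical expansions at fixed $N$ [8] give no control of the $N$ dependence. Sjöstrand and Helffer obtained expansions uniform in the number of variables for certain single-well potentials [9], but the reduction of DPT to a single well needs independent internal coordinates. Boßmann, Petrat and Seiringer expand in $1/N$ at fixed $D$ [10].

Here the series is built from polynomials in the scalar products $x_i\cdot x_j$, while all estimates are made in Cartesian space. We borrow several tools: the tangent oscillator of envelope theory [11], logarithmic perturbation theory [12], maximum-norm estimates in the spirit of [9], the Hoffmann-Ostenhof inequality [13], and differentiation of the eigenvalue equation as in the Helffer–Sjöstrand method [14].

Sections 2 and 3 define the problem and state the uniform expansion. Section 4 constructs its coefficients, and Section 5 bounds the remainder. Section 6 gives the second-order energy, which Section 7 applies to the quantum dot. Two appendices contain the moment estimates and the mode sums.

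## 2. $D$-dimensional $N$-body Schrödinger equation

For $x_1,\dots,x_N\in\mathbb R^D$, let $X_{ij}=x_i\cdot x_j/D$. For a symmetric matrix $Y$, put $\eta_{ij}(Y)=Y_{ii}+Y_{jj}-2Y_{ij}$, so that $\eta_{ij}(X)=|x_i-x_j|^2/D$. In dimensionally scaled units,

$$H=-\frac12\sum_i\Delta_i+DF(X),\qquad F(X)=\sum_i v(X_{ii})+\frac1N\sum_{i<j}w(\eta_{ij}(X)).\tag1$$

The confinement $v$ and the interaction $w$ are functions of squared distances. Our first assumption is:

**(A)** $v$ and $w$ are smooth on $(0,\infty)$, and $|v(s)|+|w(s)|\le C(s^{-\rho}+s^{\rho'})$ for some $\rho,\rho'\ge0$.

For $D>2\rho$, let $E(N,D)$ be the infimum of the quadratic form of $H$. This is also the bosonic ground-state energy. We write $n=N-1$ and $\varepsilon=D^{-1/2}$. Constants $c,C>0$ may depend on the order considered, but never on $N$ or $D$.

On symmetric matrices we use $\langle Y,Z\rangle=\operatorname{tr}YZ$. The gradient $p'$ of a function $p$ has entries $\partial_{ij}p=\frac12(1+\delta_{ij})\,\partial p/\partial X_{ij}$. Define

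$$\Gamma_Y(p,q)=\operatorname{tr}(p'Yq'),\qquad \Lambda_Yp=\sum_{ijk}Y_{jk}\,\partial_{ij}\partial_{ik}p .$$

The chain rule gives, whatever the rank of $X$,

$$\nabla_ip=\frac2D\sum_j(\partial_{ij}p)\,x_j,\qquad |\nabla p|^2=\frac4D\Gamma_X(p,p),\qquad \Delta p=2\operatorname{tr}p'+\frac4D\Lambda_Xp .\tag2$$

## 3. Infinite-$D$ analysis: Leading-order energy

In these variables the effective potential of Ref. [2] is

$$V_{\rm eff}(X)=\tfrac18\operatorname{tr}X^{-1}+F(X),\qquad X>0.\tag3$$

Let $\Pi$ project onto the orthogonal complement of $\mathbf 1=(1,\dots,1)$. A permutation-invariant point has the form $X_\infty=(2\Omega)^{-1}$ with $\Omega=\omega\Pi+\omega_c(1-\Pi)$. It is stationary when $F'(X_\infty)=\Omega^2/2$, that is,

$$\omega_c^2=2v'(s_\infty),\quad \omega^2=2v'(s_\infty)+2w'(\sigma_\infty),\quad s_\infty=\frac{n/\omega+1/\omega_c}{2N},\quad \sigma_\infty=\frac1\omega .\tag4$$

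Derivatives of $v$ and $w$ written without arguments are taken at $s_\infty$ and $\sigma_\infty$. Let $q_v$ and $q_w$ be $v$ and $w$ minus their tangent lines at these points. Our second assumption is:

**(B)** For every $N\ge2$, Eq. (4) has a solution with $c\le\omega,\omega_c\le C$ for which $q_v,q_w\ge0$.

Under (B), replacing $F$ by its tangent plane gives a strictly convex lower bound on $V_{\rm eff}$ that is stationary and exact at $X_\infty$. Thus $X_\infty$ is the unique global minimum. Put $E_0=V_{\rm eff}(X_\infty)$.

*Condition (B) holds whenever $v$ and $w$ are convex, $\inf v'>0$, and $w$ is bounded below.* Indeed, $V_{\rm eff}$ is then strictly convex and diverges at the boundary and at infinity. Its minimum is unique, hence permutation invariant. Comparison with $X=1$ gives $V_{\rm eff}(X_\infty)\le CN$, so $\omega\le C$ and $s_\infty\le C$. Since $s_\infty\ge1/(4\omega)$, both are also at least $c$, and Eq. (4) then bounds $\omega_c$ on both sides. This covers harmonic or quartic traps with Coulomb, Yukawa or Gaussian repulsion of any strength.

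Subtracting the tangents gives

$$H=H_0+Q,\qquad Q=D\sum_iq_v(X_{ii})+\frac DN\sum_{i<j}q_w(\eta_{ij}(X))\ge0.\tag5$$

Here $H_0$ is an oscillator with frequency matrix $\Omega$ and ground-state energy $DE_0$. Its ground-state density $\gamma\propto e^{-x\cdot\Omega x}$ has covariance $X_\infty$ in each Cartesian direction.

**Theorem 1.** *Assume (A) and (B). The coefficients $E_k(N)$ constructed in Section 4 satisfy $|E_k(N)|\le C_kN$. For every $K\ge1$, every $N\ge2$ and every integer $D>2\rho$,*

$$\Big|E(N,D)-\sum_{k=0}^KE_k(N)\,D^{1-k}\Big|\le C_K\frac{N}{D^K}.\tag6$$

The constants depend only on those in (A) and (B) and on finitely many derivatives of $v,w$ on a compact interval.

## 4. Normal-mode analysis and the higher orders

### 4.1 Local energy

Write $X=X_\infty+\varepsilon\xi$, and take matrix derivatives with respect to $\xi$ from now on. Let $W=\frac12x\cdot\Omega x+\Phi(\xi)$. By Eq. (2), the local energy $e^WHe^{-W}$ equals

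$$DE_0+Q-\langle\mathcal O\xi,\Phi'\rangle-2\Gamma_{X_\infty+\varepsilon\xi}(\Phi,\Phi)+2\Lambda_{X_\infty+\varepsilon\xi}\Phi,\tag7$$

where $\mathcal OY=\Omega Y+Y\Omega$. The Taylor series of $Q$ is $\sum_{k\ge0}\varepsilon^kQ_k$, with

$$Q_k=\frac1{(k+2)!}\Big[v^{(k+2)}\sum_i\xi_{ii}^{k+2}+\frac{w^{(k+2)}}N\sum_{i<j}\eta_{ij}(\xi)^{k+2}\Big].$$

We seek $\Phi=\sum_k\varepsilon^k\Phi_k$ that makes (7) a constant, $DE_0+\sum_k\varepsilon^kc_k$.

### 4.2 First-order energy

Write $Q_0=\frac12\langle\xi,\mathcal H\xi\rangle$ and $\Phi_0=\frac12\langle\xi,P\xi\rangle$, and let $\mathcal GY=2(X_\infty Y+YX_\infty)$. The operators $\mathcal O$ and $\mathcal G$ are positive and commute, and $\mathcal H\ge0$ by (B). The quadratic terms of order $\varepsilon^0$ cancel if

$$\mathcal H=\mathcal OP+P\mathcal O+P\mathcal GP.\tag8$$

Substitution verifies the solution

$$P=\mathcal G^{-1}(M-\mathcal O),\qquad M=\mathcal G^{1/2}\big(\mathcal O^2+\mathcal G^{1/2}\mathcal H\mathcal G^{1/2}\big)^{1/2}\mathcal G^{-1/2}.\tag9$$

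The operator $P$ is symmetric, and $P\ge0$ because the square root is operator monotone.

The Hessian of $V_{\rm eff}$ is $\mathcal G^{-1}\mathcal O^2+\mathcal H$, so $M^2=\mathcal O^2+\mathcal G\mathcal H$ is the GF matrix of Ref. [2] in our coordinates. Under $S_N$, the symmetric matrices split into at most five irreducible pieces, listed in Section 6.2. The eigenvalues $m_a$ of $M$ therefore take at most five values. The constant term is

$$E_1:=c_0=\tfrac12\operatorname{Tr}(\mathcal GP)=\tfrac12\sum_am_a-\tfrac12(N+1)\operatorname{tr}\Omega.\tag{10}$$

This is the first-order energy of Ref. [2], written in plain powers of $1/D$.

### 4.3 Recursion

Put $\mathcal Lp=\langle M\xi,p'\rangle-2\Lambda_{X_\infty}p$. For $k\ge1$, order $\varepsilon^k$ of (7) reads

$$\mathcal L\Phi_k+c_k=Q_k-2\sum_{\substack{a+b=k\\a,b\ge1}}\Gamma_{X_\infty}(\Phi_a,\Phi_b)-2\sum_{a+b=k-1}\Gamma_\xi(\Phi_a,\Phi_b)+2\Lambda_\xi\Phi_{k-1}.\tag{11}$$

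If $q$ is homogeneous of positive degree, then $p(\xi)=\int_0^\infty q(e^{-tM}\xi)\,dt$ solves $\langle M\xi,p'\rangle=q$. The operator $\Lambda_{X_\infty}$ lowers the degree by two. Descending in degree therefore determines a unique $c_k$ and a unique polynomial $\Phi_k$ with $\Phi_k(0)=0$.

Each $\Phi_k$ is permutation invariant, has degree at most $k+2$, and has parity $(-1)^k$. Hence $c_k=0$ for odd $k$. We set $E_k=c_{2k-2}$.

### 4.4 Bounds independent of $N$

Give symmetric matrices the maximum-entry norm. The operators $\mathcal O,\mathcal G,\mathcal H$ are uniformly bounded in this norm. For the first two, the reason is that $\Omega$ and $X_\infty$ have bounded absolute row sums. For $\mathcal H$, it is the factor $1/N$ in $Q_0$.

Thus $M^2$ is uniformly bounded, and it is diagonalizable with at most five distinct eigenvalues, all in $[c,C]$. Newton interpolation of $z\mapsto e^{-t\sqrt z}$ at these eigenvalues expresses $e^{-tM}$ as a polynomial of degree at most four in $M^2$. Its divided differences are bounded by derivatives on $[c,C]$. The same argument applies to $\mathcal O$, so

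$$\|e^{-tM}\|_{\infty\to\infty}+\|e^{-t\mathcal O}\|_{\infty\to\infty}\le Ce^{-ct}.\tag{12}$$

For a polynomial in the $\xi_{ij}$, $i\le j$, let $|p|_1$ be the sum of the absolute values of its coefficients, and put $\|p\|=|p|_1/N$. Consider permutation-invariant polynomials of bounded degree. Each monomial contains boundedly many particle labels. By symmetry, the monomials containing a given label therefore have total weight at most $C\|p\|$. Consequently, for $Y=X_\infty$ or $Y=\xi$,

$$\sum_j|\partial_{ij}p|_1\le C\|p\|,\qquad \|\Gamma_Y(p,q)\|\le C\|p\|\|q\|,\qquad \|\Lambda_Yp\|\le C\|p\|.\tag{13}$$

Equation (8) can be written $\mathcal H=\mathcal OP+PM$, which gives $P=\int_0^\infty e^{-t\mathcal O}\mathcal He^{-tM}dt$. Hence $\|\Phi_0\|\le C$ by (12). The integrals that solve (11) are also bounded by (12), and $\|Q_k\|\le C$. Induction yields

$$\|\Phi_k\|\le C_k,\qquad |c_k|\le C_kN.\tag{14}$$

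## 5. Remainder estimate: Proof of Theorem 1

### 5.1 A cutoff Hamiltonian

Choose $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$, equal to one on a neighborhood of a compact interval containing $s_\infty$ and $\sigma_\infty$ for all $N$. Replace $q_v,q_w$ in (5) by $\chi q_v,\chi q_w$ to obtain $\tilde Q$, and let $\tilde H=H_0+\tilde Q$.

This is an oscillator plus a bounded potential with bounded derivatives. It has a positive Schwartz ground state $\varphi=f\gamma^{1/2}$ with energy $\tilde E$. We denote expectation in $\varphi^2$ by $\langle\cdot\rangle$.

For $a\in\mathbb R^N$, put

$$t_a=a\cdot Xa,\qquad \tau_a=a\cdot X_\infty a,\qquad U_a=D(t_a-\tau_a)^2/t_a,$$

with $U_0=0$. The potentials depend on $t_a$ for $a=e_i$ and $a=e_i-e_j$. Appendix A proves the following.

**Lemma.** *For every $p$ there is $D_p$ such that, for all $N\ge2$, $D\ge D_p$ and $gf\in H^1(\gamma)$,*

$$\int|\nabla_i(gf)|^2d\gamma\le C\langle g^2+|\nabla g|^2\rangle,\tag{15}$$

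$$\langle U_a^p\rangle\le C_p\qquad(a=e_i\ \text{or}\ e_i-e_j).\tag{16}$$

For these $a$ we have $t_a+t_a^{-1}\le C(1+U_a/D)$, and so $D(t_a-\tau_a)^2\le C(1+U_a)^2$. Since $2\xi_{ij}=\xi_{ii}+\xi_{jj}-\eta_{ij}(\xi)$, any given moment of $\xi_{ij}$ is uniformly bounded for large $D$.

Where $\chi(t_a)\ne1$, we have $U_a\ge cD$. By (A), the potentials are bounded by a power of $1+U_a$. Using $\varphi$ as a trial state gives, for any $l$ and large $D$,

$$0\le E-\tilde E\le\langle Q-\tilde Q\rangle\le C_lND^{-l}.\tag{17}$$

### 5.2 An exact identity

Take $r=2K-1$ and $\Phi=\sum_{k\le r}\varepsilon^k\Phi_k$. Define $R$ by

$$e^W\tilde He^{-W}=DE_0+\sum_{k\le r}\varepsilon^kc_k+R.$$

By (7) and (11), $R$ is the sum of two terms. One is $\varepsilon^{r+1}$ times an invariant polynomial of bounded degree and bounded norm. The other is the Taylor remainder $\tilde Q-\sum_{k\le r}\varepsilon^kQ_k$.

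Apart from the weight $1/N$ on pairs, each summand of the Taylor remainder is at most $C\varepsilon^{r+1}|z|^{r+3}$, where $z=\xi_{ii}$ or $\eta_{ij}(\xi)$. Its $z$-derivative is at most $C\varepsilon^{r+1}|z|^{r+2}$. Moreover, $|\nabla_ip(\xi)|\le2\sum_j|\partial_{ij}p|\,X_{jj}^{1/2}$. The moment bounds and (13) thus give

$$|\langle R\rangle|\le CN\varepsilon^{r+1},\qquad \langle|\nabla R|^2\rangle\le CN\varepsilon^{2r+2}.\tag{18}$$

They also bound the moments of $\nabla_i\Phi$.

Let $A=\nabla+\nabla W$ and $h=A\varphi$. The operator $\tilde H$ equals $\frac12A^*\cdot A$ plus the local energy, so

$$\tilde E=DE_0+\sum_{k\le r}\varepsilon^kc_k+\langle R\rangle+\tfrac12\|h\|_2^2.\tag{19}$$

This does not require $e^{-W}$ to be normalizable.

To bound $h$, use $[A,\tilde H]=W''A+\nabla R$, where $W''$ is the Cartesian Hessian. Applying $\tilde H-\tilde E\ge0$ to each component of $h$ gives

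$$\int h\cdot W''h\,dx\le\|h\|_2\,\langle|\nabla R|^2\rangle^{1/2}.\tag{20}$$

### 5.3 The Hessian

Regard $x$ and $h$ as $N\times D$ matrices, and set $\dot\xi=\varepsilon(xh^T+hx^T)$. Then

$$h\cdot W''h=h\cdot\Omega h+\langle\dot\xi,P\dot\xi\rangle+\sum_{k=1}^r\varepsilon^k\Phi_k''[\dot\xi,\dot\xi]+2\varepsilon\langle\Phi',hh^T\rangle .$$

The first term is at least $c|h|^2$, and the second is nonnegative.

For a set $I$ of labels, let $\Theta_I=1+\sum_{j,k\in I}\xi_{jk}^2$. Let $b_I$ be the total absolute coefficient of the monomials in $\Phi_0,\dots,\Phi_r$ whose label set is $I$. Only sets of bounded size occur, and $\sum_{I\ni i}b_I\le C$ by (14) and symmetry.

Since $|\dot\xi_{ij}|\le X_{ii}^{1/2}|h_j|+X_{jj}^{1/2}|h_i|$, the last two terms of the Hessian are bounded in absolute value by

$$C\varepsilon\sum_i\sum_{I\ni i}b_I\Theta_I^{r+1}|h_i|^2.$$

Apply $z\le\vartheta+\vartheta^{1-l}z^l$ with $z=\varepsilon\Theta_I^{r+1}$, $l=2r+2$ and a small fixed $\vartheta>0$. This yields

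$$h\cdot W''h\ge\frac c2|h|^2-C\varepsilon^{2r+2}\sum_i\sum_{I\ni i}b_I\Theta_I^{(r+1)l}|h_i|^2 .$$

Now $h_i=\gamma^{1/2}(\nabla_if+f\nabla_i\Phi)$. Equation (15) with $g=\Theta_I^{(r+1)l/2}$, together with the moment bounds, gives $\int\Theta_I^{(r+1)l}|h_i|^2dx\le C$. Therefore (18) and (20) imply

$$\frac c2\|h\|_2^2\le C\sqrt N\,\varepsilon^{r+1}\|h\|_2+CN\varepsilon^{2r+2}.$$

It follows that $\|h\|_2^2\le CN\varepsilon^{2r+2}$. With (17)–(19), this proves (6) for $D\ge D_K$, where $D_K$ is independent of $N$.

For the finitely many remaining dimensions $D>2\rho$, we have $DE_0\le E\le DE_0+\int Q\,d\gamma\le DE_0+CN$. Enlarging $C_K$ completes the proof. ∎

## 6. Second-order energy

This section is algebraic. It applies at any symmetric minimum with positive frequencies, whether or not (B) holds.

### 6.1 Sum over normal modes

Choose eigenmatrices $MB_a=m_aB_a$ such that $B^a=\mathcal G^{-1}B_a$ satisfies $\langle B^a,B_b\rangle=\delta_{ab}$. Put

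$$\bar B_a=\Omega B_a\Omega,\qquad C_a=PB_a=m_aB^a-\bar B_a.$$

For two or three matrix arguments, define the symmetric forms

$$\mathsf t=\operatorname{tr}(YY'\cdots),\qquad \mathsf d=\sum_iY_{ii}Y'_{ii}\cdots,\qquad \mathsf s=\sum_{i<j}\eta_{ij}(Y)\eta_{ij}(Y')\cdots .$$

With "cyc" denoting the three cyclic orderings of $a,b,c$ and "perm" all six, set

$$\begin{aligned}
J_{abc}&=\Big(v'''\mathsf d+\frac{w'''}N\mathsf s\Big)(B_a,B_b,B_c)-4\sum_{\rm cyc}\mathsf t(C_a,B_b,C_c),\\
K_{abc}&=\sum_{\rm perm}m_a\,\mathsf t(B^a,\bar B_b,B_c),\\
L_a&=\frac1{m_a}\sum_b\Big[\frac{J_{abb}}{4m_b}+2\,\mathsf t(B_a,B^b,C_b)\Big].
\end{aligned}$$

**Theorem 2.** *For every $N\ge2$,*

$$\begin{aligned}
E_2={}&\frac{v^{(4)}}{32N}\Big[\sum_a\frac{\mathsf d(B_a,B_a)}{m_a}\Big]^2+\frac{w^{(4)}}{16N^2n}\Big[\sum_a\frac{\mathsf s(B_a,B_a)}{m_a}\Big]^2\\
&-\sum_aL_a\Big[\frac{L_a}2+2\sum_b\frac{\mathsf t(B^a,B_b,C_b)}{m_b}\Big]+\sum_{abc}\frac{J_{abc}(8K_{abc}-J_{abc})}{48\,m_am_bm_c(m_a+m_b+m_c)}.
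\end{aligned}\tag{21}$$

*Proof.* Write $\xi=\sum_az_aB_a$. Then $\mathcal L=\sum_a(m_az_a\partial_a-\frac12\partial_a^2)$. Let $\mathbb E$ denote the average in which the $z_a$ are independent centered Gaussians of variance $1/(2m_a)$. Wick monomials are eigenfunctions of $\mathcal L$, and $\mathbb E\,\mathcal Lp=0$.

For $k=1$, the right side of (11) is $\frac16\sum J_{abc}z_az_bz_c+2\sum_b\mathsf t(\xi,B^b,C_b)$. Therefore

$$\Phi_1=\frac16\sum_{abc}T_{abc}\,{:}z_az_bz_c{:}+\sum_aL_az_a,\qquad T_{abc}=\frac{J_{abc}}{m_a+m_b+m_c}.$$

Averaging (11) at $k=2$ gives

$$E_2=\mathbb E\big[Q_2-2\Gamma_{X_\infty}(\Phi_1,\Phi_1)-4\Gamma_\xi(\Phi_0,\Phi_1)+2\Lambda_\xi\Phi_1\big].$$

The variances of $\xi_{ii}$ and $\eta_{ij}(\xi)$ do not depend on the labels, so $\mathbb EQ_2$ is the first line of (21). By Wick's rule, the other three terms are, respectively,

$$-\sum_{abc}\frac{T_{abc}^2}{16m_bm_c}-\frac12\sum_aL_a^2,$$

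$$-\sum_{abc}\frac{T_{abc}\,\mathsf t(B^a,C_b,B_c)}{m_bm_c}-2\sum_{ab}\frac{L_a\,\mathsf t(B^a,C_b,B_b)}{m_b},\qquad \sum_{abc}\frac{T_{abc}\,\mathsf t(B^a,B^b,B_c)}{m_c}.$$

Use $m_bB^b-C_b=\bar B_b$ and symmetrize in $a,b,c$. ∎

### 6.2 Reduction to five frequencies

Let $\alpha\perp\mathbf 1$ be a unit vector. Let $G$ be a symmetric matrix with zero diagonal, zero row sums and $\operatorname{tr}G^2=1$. The modes fall into three types:

- Type 0: $Y=p\Pi+q(1-\Pi)$, with multiplicity $d_0=1$.
- Type 1: $Y=p\,\Pi\operatorname{diag}(\alpha)\Pi+q(\alpha\mathbf 1^T+\mathbf 1\alpha^T)/N$, with $d_1=n$.
- Type 2: $Y=pG$, with $d_2=N(N-3)/2$.

Type 2 is absent for $N\le3$, and the $p$ component of type 1 is absent for $N=2$. With $y$ as defined in the second column, the quadratic forms are:

| Type | $y$ | $\mathsf t(Y,Y)$ | $\mathsf d(Y,Y)$ | $\mathsf s(Y,Y)$ |
|---|---|---|---|---|
| 0 | $(np+q)/N$ | $np^2+q^2$ | $Ny^2$ | $2Nnp^2$ |
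| 1 | $[(N-2)p+2q]/N$ | $[(N-2)p^2+2q^2]/N$ | $y^2$ | $(N-2)p^2$ |
| 2 | $0$ | $p^2$ | $0$ | $2p^2$ |

The maps $\mathcal O$, $\mathcal G$ and $Y\mapsto\Omega Y\Omega$ multiply each component by $\omega'+\omega''$, $1/\omega'+1/\omega''$ and $\omega'\omega''$, respectively. The pair $(\omega',\omega'')$ is $(\omega,\omega)$ for $p$, $(\omega_c,\omega_c)$ for $q$ of type 0, and $(\omega,\omega_c)$ for $q$ of type 1. The form of $\mathcal H$ is $v''\mathsf d+w''\mathsf s/N$. Thus $m_a$ and the components of $B_a$ come from matrices of size at most $2\times2$.

In the next table, each cubic form is a multiple of a single invariant $I$. Primes distinguish the three arguments, and $\sum I^2$ runs over orthonormal bases of the $\alpha$'s and $G$'s.

| Types | $I$ | $\sum I^2$ | $\mathsf t/I$ | $\mathsf d/I$ | $\mathsf s/(pp'p''I)$ |
|---|---|---|---|---|---|
| 000 | $1$ | $1$ | $npp'p''+qq'q''$ | $Nyy'y''$ | $4Nn$ |
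| 011 | $\alpha'\cdot\alpha''$ | $n$ | $\frac{(N-2)pp'p''+(p+q)q'q''}N$ | $yy'y''$ | $2(N-2)$ |
| 022 | $\operatorname{tr}G'G''$ | $d_2$ | $pp'p''$ | $0$ | $4$ |
| 111 | $\sum_i\alpha_i\alpha_i'\alpha_i''$ | $\frac{n(N-2)}N$ | $\frac{(N-3)pp'p''+pq'q''+qp'q''+qq'p''}N$ | $yy'y''$ | $N-4$ |
| 112 | $\alpha\cdot G''\alpha'$ | $d_2$ | $\frac{(qq'-pp')p''}N$ | $0$ | $-2$ |
| 122 | $\sum_{ij}\alpha_iG'_{ij}G''_{ij}$ | $\frac{n(N-3)(N-4)}{4(N-2)}$ | $pp'p''$ | $0$ | $4$ |

Up to ordering, the only other nonzero case is 222. There $\mathsf d=0$ and, for $p=p'=p''=1$,

$$\sum(\mathsf t^2,\mathsf{ts},\mathsf s^2)=d_2\Big(\frac{N-3}4-\frac2n+\frac n{(N-2)^2},\ \ \frac{2N}{(N-2)^2}-\frac8n,\ \ 8-\frac{32}n+\frac{16}{(N-2)^2}\Big).\tag{22}$$

Appendix B derives these entries. They reduce (21) to an explicit sum over at most $5^3$ triples of frequencies, for any $N$.

## 7. Harmonic confinement: The quantum dot

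### 7.1 General pair potential

Let $v(s)=s/2$, so that $\omega_c=1$ and $\omega^2=1+2w'(1/\omega)$. The $q$ components have $C_a=0$ and drop out of (21). The remaining modes have $m_a=2\omega\nu_\mu$, where $\mu$ is the type of $a$ and

$$\nu_\mu=\sqrt{1+2g_2\kappa_\mu},\qquad (\kappa_0,\kappa_1,\kappa_2)=\Big(\frac N2,\frac N4,\frac12\Big),\qquad g_k=\frac{w^{(k)}(1/\omega)}{N\omega^{k+1}}.$$

Summing over the types present, define

$$\delta_\mu=\nu_\mu-1,\qquad Z_1=\sum_\mu\frac{d_\mu\kappa_\mu}{\nu_\mu},\qquad Z_2=\sum_\mu\frac{d_\mu\delta_\mu}{\nu_\mu}.$$

Write $B_a=\sqrt{2/\omega}\,b_a$ with orthonormal $b_a$, and evaluate $\mathsf t,\mathsf s$ on $(b_a,b_b,b_c)$. Put

$$S=\nu_a+\nu_b+\nu_c,\qquad j=\tfrac14g_3\mathsf s-(\delta_a\delta_b+\delta_b\delta_c+\delta_c\delta_a)\,\mathsf t.$$

Then $C_a=2\omega\delta_aB^a$, $J_{abc}=16\omega^2\sqrt{\omega/2}\,j$ and $K_{abc}=8\omega^2\sqrt{\omega/2}\,S\mathsf t$. The only nonzero $L_a$ is $L_0=\sqrt{2\omega/n}\,[(g_2+g_3)Z_1-\delta_0Z_2]/\nu_0$. We obtain

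$$E_0=\frac12+\frac n4\Big(\omega+\frac1\omega\Big)+\frac n2\,w(1/\omega),\qquad E_1=\omega\sum_\mu d_\mu\delta_\mu,$$

$$\frac{E_2}\omega=\frac{g_4Z_1^2}{Nn}+\frac1n\Big[Z_2^2-\frac{[(g_2+g_3)Z_1+Z_2]^2}{\nu_0^2}\Big]+\sum_{abc}\frac{j(4S\mathsf t-j)}{6S\nu_a\nu_b\nu_c}.\tag{23}$$

The last sum is evaluated from (22) and the following values, each counted once per distinct ordering of its types.

| Types | $\sum(\mathsf t^2,\mathsf{ts},\mathsf s^2)$ |
|---|---|
| $0\mu\mu$ | $\frac{d_\mu}n\,(1,\ 8\kappa_\mu,\ 64\kappa_\mu^2)$ |
| 111 | $\frac n{(N-2)^2}\big((N-3)^2,\ N(N-3)(N-4),\ N^2(N-4)^2\big)$ |
| 112 | $\frac{d_2}{(N-2)^2}(1,\ 2N,\ 4N^2)$ |
| 122 | $\frac{d_2n(N-4)}{2(N-2)^2}(1,\ 4,\ 16)$ |

As a check, take $N=2$ and $w=\lambda/s$. The exact energy is $D/2+1+[(D/2-1)^2+\lambda D^2/2]^{1/2}$. Its $1/D$ coefficient is $\omega(1-\omega^2)$, with $\omega=(1+2\lambda)^{-1/2}$. The three terms of (23) are $3(1-\omega^2)$, $0$ and $-2(1-\omega^2)$, in agreement.

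### 7.2 Coulomb repulsion

A pair potential $e^2/r$ in oscillator units corresponds to $w=\lambda/\sqrt s$ with $\lambda=Ne^2/D^{3/2}$. Then

$$\omega^2+\lambda\omega^{3/2}=1,\qquad (g_2,g_3,g_4)=\frac{1-\omega^2}{N\omega^2}\Big(\frac34,-\frac{15}8,\frac{105}{16}\Big).$$

For $0\le\lambda\le\lambda_0$, with any fixed $\lambda_0$, Theorem 1 gives

$$|E-DE_0-E_1-E_2/D|\le CN/D^2\qquad\text{for all }N,D\ge2.$$

The bound on $\lambda$ cannot simply be dropped, even for relative errors. Let $\lambda$ grow with $N$ so that $g_2>0$ stays fixed. Then $\omega\asymp N^{-1/2}$, $\nu_0,\nu_1\asymp N^{1/2}$, and $\nu_2>1$ is constant. In (23), only $Z_2^2/n$ and the $\mathsf t^2$ part of type 222 exceed $O(N^2)$. They give

$$\frac{E_2}\omega=\frac{N^3}{16}\Big(1-\frac1{\nu_2}\Big)^2\Big[4-\Big(1+\frac1{\nu_2}\Big)^2\Big]+O(N^2).$$

Since $E_0=\frac12+\frac n4(3/\omega-\omega)\asymp N^{3/2}$, we have $E_2/E_0\asymp N$. An estimate $|E-DE_0-E_1|\le CE_0/D$ uniform in both $N$ and $\lambda$ would imply $|E_2|\le CE_0$ on letting $D\to\infty$. No such estimate exists.

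## 8. Summary

Under (A) and (B), the symmetric configuration is the unique global minimum, and the dimensional series for the energy per particle is asymptotic to all orders, uniformly in $N$. This includes $N>D$, where the simplex does not exist. Equations (21)–(23) carry the analytic energy one order beyond the harmonic result of Ref. [2].

The constants in (6) have not been evaluated, so we claim no numerical accuracy at $D=3$. Theorem 1 concerns the spatially symmetric ground state and does not cover hard cores or Pauli constraints. The attractive nuclear potential violates (B), so for the $N$-electron atom Eq. (21) gives the second-order coefficient of the formal series only.

## Appendix A. Proof of the Lemma

Take $D\ge32$. Norms in this appendix are those of $L^2(\gamma)$.

**Step 1: A Hardy bound.** For $a\ne0$, let $y=\sum_ka_kx_k$, and drop the subscript on $t,\tau,U$. Under $\gamma$, the vector $y$ has covariance $\tau$ and is independent of the residuals $x_k-(X_\infty a)_k\,y/\tau$. At fixed residuals, $\tau\nabla_y=\sum_k(X_\infty a)_k\nabla_k$.

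Hardy's inequality $-\Delta_y\ge(D-2)^2/(4|y|^2)$, applied to $\psi e^{-|y|^2/4\tau}$, gives

$$\int|\nabla_y\psi|^2d\gamma\ge\int\Big[\frac{(D-2)^2}{4Dt}+\frac{Dt}{4\tau^2}-\frac D{2\tau}\Big]\psi^2d\gamma\ge\int\Big[\frac U{4\tau^2}-\frac1t\Big]\psi^2d\gamma .$$

Separating the cases $t\ge\tau/2$ and $t<\tau/2$ shows that $1/t\le2/\tau+4U/(D\tau^2)$. Hence

$$\int U_a\psi^2d\gamma\le8\Big\|\sum_k(X_\infty a)_k\nabla_k\psi\Big\|^2+16\tau_a\|\psi\|^2.\tag{A1}$$

**Step 2: Resampling one particle.** The form of $\tilde H-DE_0$ on $\psi\gamma^{1/2}$ is

$$\mathcal E(\psi)=\tfrac12\|\nabla\psi\|^2+\int\tilde Q\psi^2d\gamma.$$

Let $E_*=\tilde E-DE_0$ be its lowest eigenvalue. Each cutoff potential lies between $0$ and $C\min\{(t_a-\tau_a)^2,1\}$, and $\int(t_a-\tau_a)^2d\gamma=2\tau_a^2/D$. Thus $0\le E_*\le\mathcal E(1)\le CN$. We claim that

$$\|\nabla_1\psi\|^2\le C\big[\mathcal E(\psi)-E_*\|\psi\|^2\big]+C\|\psi\|^2.\tag{A2}$$

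Conditionally on the other particles, $\gamma$ gives $x_1=\beta\sum_{j\ge2}x_j+\theta z$. Here $z$ is a standard Gaussian vector, $\theta^2=1/(2\Omega_{11})$, and $\beta=-\Omega_{12}/\Omega_{11}$. In particular, $|\beta|\le b/N$ for a constant $b$.

For $N<4b^2$, (A2) follows from $\tilde Q\ge0$ and $E_*\le C$. Otherwise, let $\mathbb E_1$ be the conditional average and put $\hat\psi=(\mathbb E_1\psi^2)^{1/2}$. Then $\|\hat\psi\|=\|\psi\|$, and Cauchy–Schwarz gives $|\nabla_j\hat\psi|^2\le\mathbb E_1|\nabla_j\psi+\beta\nabla_1\psi|^2$ for $j\ge2$. Young's inequality with parameter $4b^2/N$ yields

$$\|\nabla\hat\psi\|^2\le\Big(1+\frac{4b^2}N\Big)\sum_{j\ge2}\|\nabla_j\psi\|^2+\frac12\|\nabla_1\psi\|^2.$$

Potential terms not involving particle 1 have the same expectation in $\hat\psi$ and $\psi$. For the others, $a=e_1$ or $a=e_1-e_j$. Let $a'$ be $a$ with $e_1$ replaced by $\beta\sum_{k\ge2}e_k$. A Gaussian calculation gives

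$$D\,\mathbb E_1(t_a-\tau_a)^2=t_{a'}U_{a'}+4\theta^2t_{a'}+2\theta^4.$$

If $t_{a'}\le\tau_{a'}+1$, this is at most $C(1+U_{a'})$. If not, then $D\le CU_{a'}$. In both cases,

$$D\,\mathbb E_1\min\{(t_a-\tau_a)^2,1\}\le C(1+U_{a'}).$$

The entries of $X_\infty a'$ are $O(1/N)$, except for an $O(1)$ entry at $j$ when $a=e_1-e_j$. Apply (A1), and sum the pair terms with their weights $1/N$. The potential energy involving particle 1 in $\hat\psi$ is then at most $C\|\psi\|^2+(C/N)\|\nabla\psi\|^2$. In $\psi$ that energy is nonnegative. Altogether,

$$E_*\|\psi\|^2\le\mathcal E(\hat\psi)\le\Big(1+\frac CN\Big)\mathcal E(\psi)-\frac14\|\nabla_1\psi\|^2+C\|\psi\|^2.$$

Since $E_*\le CN$, this proves (A2). By symmetry it holds for every particle. The ground-state identity $\mathcal E(gf)-E_*\|gf\|^2=\frac12\langle|\nabla g|^2\rangle$ now gives (15).

**Step 3: Moments.** For $a=e_i$ or $a=e_i-e_j$, the vector $X_\infty a$ has bounded $\ell^1$ norm. Thus (A1) and (15) imply $\langle Ug^2\rangle\le C\langle g^2+|\nabla g|^2\rangle$. Also,

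$$|\nabla U|^2=4|a|^2U(1+\tau/t)^2\le CU(1+U^2/D^2).$$

Take $g=(1+U)^{p/2}$. All integrals are finite for $D>2p+2$, because $\varphi$ is a Schwartz function. We obtain

$$\langle(1+U)^{p+1}\rangle\le C_p\langle(1+U)^p\rangle+C_pD^{-2}\langle(1+U)^{p+1}\rangle.$$

For large $D$ the last term is absorbed on the left. Induction on $p$ proves (16). ∎

## Appendix B. Sums over degenerate modes

For types 0, 1 and 2, the diagonal entries $Y_{ii}$ are $y$, $y\alpha_i$ and $0$. The values $\eta_{ij}(Y)$ are $2p$, $p(\alpha_i+\alpha_j)$ and $-2pG_{ij}$. The tabulated forms follow by multiplication, using $\alpha\cdot\mathbf 1=0$, $G\mathbf 1=0$ and $G_{ii}=0$. Types 001, 002 and 012 vanish by Schur's lemma.

The first five values of $\sum I^2$ follow from orthonormality and $\sum_\alpha\alpha\alpha^T=\Pi$. For example, type 111 gives $\sum_{ij}\Pi_{ij}^3=n(N-2)/N$.

For types 122 and 222, set $q=0$ and take $p=n^{-1/2}$, $[N/(N-2)]^{1/2}$ and $1$ in the three types. This gives an orthonormal basis $\{b_a\}$ of the symmetric matrices on $\mathbf 1^\perp$. Let $b$ be a traceless basis element with eigenvalues $\lambda_1,\dots,\lambda_n$. The squared Hilbert–Schmidt norm of $Y\mapsto(bY+Yb)/2$ is

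$$\sum_{ac}\mathsf t(b,b_a,b_c)^2=\sum_{i\le j}\frac{(\lambda_i+\lambda_j)^2}4=\frac{N+1}4.$$

Let $[\mu\mu'\mu'']$ denote $\sum\mathsf t^2$ over modes of the indicated types. Summing over $b$ of type 1 and of type 2 gives

$$\begin{aligned}
n(N+1)/4&=2[011]+[111]+2[112]+[122],\\
d_2(N+1)/4&=2[022]+[112]+2[122]+[222].
\end{aligned}\tag{B1}$$

The first line determines the 122 entry. The second then gives the first component of (22).

For a pair $e=\{i,j\}$, put $u_e=e_i-e_j$. Completeness gives $\sum_a\eta_e(b_a)b_a=u_eu_e^T$. If $b$ has type 2, the sum of $\eta_{e'}(b)$ over pairs $e'$ sharing exactly one label with $e$ is $-2\eta_e(b)$. Hence, with the forms evaluated on $(b,b_a,b_c)$,

$$\sum_{ac}\mathsf{ts}=2\sum_e\eta_e(b)^2=4,\qquad \sum_{ac}\mathsf s^2=\sum_{e,e'}(u_e\cdot u_{e'})^4\eta_e(b)\eta_{e'}(b)=28.$$

The second line of (B1) therefore also holds for the sums of $\mathsf{ts}$ and of $\mathsf s^2$, with left sides $4d_2$ and $28d_2$. This gives the other two components of (22).
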